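\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathcal{F}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\convl}{\Longrightarrow}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of a quasi-normality criterion\\[6pt]
of Grahl and Nevo}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\smallskip

Grahl and Nevo proved that, for any integer $k\ge1$ and any $C>0$, the
meromorphic functions with
$$\frac{|f^{(k)}|}{1+|f|}\ge C$$
throughout a given domain form a quasi-normal family. We give a short
proof that needs only Cauchy's estimate and the theorems of Montel (on
bounded families) and Weierstrass.

\section{Introduction and statement of results}

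Marty's theorem characterizes normal families of meromorphic functions by
local upper bounds for the spherical derivative $f^\#=|f'|/(1+|f|^2)$.
Grahl and Nevo \cite{GN-Spherical} discovered that a positive lower bound
forces normality as well.

\begin{knownthm}\label{thmA}
For every $C>0$, the functions meromorphic in a domain $D\subseteq\co$
that satisfy $f^\#\ge C$ throughout $D$ form a normal family.
\end{knownthm}

A shorter proof is due to Steinmetz \cite{Steinmetz}. Later work
considered higher derivatives and other exponents. To describe it, we fix
some terminology.

We write $f_n\convl f$ for locally uniform convergence. It refers to the
Euclidean metric when the limit is holomorphic and to the spherical metric
otherwise; the limit $\infty$ is allowed. A family of functions
meromorphic in $D$ is \emph{quasi-normal} if every sequence in it has a
subsequence converging in this sense on $D\setminus E$, for some set $E$
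without accumulation points in $D$. The set $E$ may depend on the
sequence. The open disk with center $z_0$ and radius $r$ is
$\Delta(z_0,r)$, and $Z_h$ is the zero set of $h$. The inequalities below
are regarded as satisfied at the poles of $f$ whenever they hold in a
punctured neighborhood.

\begin{knownthm}\label{thmB}
Let $k\ge1$ be an integer, let $C>0$ and $\alpha\ge1$, and let $\fa$
consist of the functions meromorphic in $D$ with
$|f^{(k)}|\ge C(1+|f|^\alpha)$ throughout $D$.
\begin{itemize}
\item[(a)] {\rm (Chen, Nevo and Pang \cite{CNP})} If $\alpha>1$, then
  $\fa$ is normal.
\item[(b)] {\rm (Liu, Nevo and Pang \cite{LNP})} If $\alpha=1$ and $k=1$,
  then $\fa$ is quasi-normal.
\end{itemize}
\end{knownthm}

For $\alpha=1$ normality can fail, as the functions $nz^k$ in the unit
disk show. The case $\alpha=1$, $k\ge2$ was settled by Grahl and Nevo
\cite{GN-Quasi}, and it is their theorem that we prove anew.

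\begin{thm}[Grahl and Nevo]\label{main}
Let $D\subseteq\co$ be a domain, $k\ge1$ an integer and $C>0$. The family
$\fa_k$ of all functions $f$ meromorphic in $D$ such that
\begin{equation}\label{hyp}
\frac{|f^{(k)}(z)|}{1+|f(z)|}\ge C\qquad\mbox{for all } z\in D
\end{equation}
is quasi-normal in $D$.
\end{thm}

This theorem is a key step in the treatment of the reverse inequality by
Grahl, Manket and Nevo \cite{GMN}, and techniques from its proof reappear
in work of Gr\"atsch \cite{Graetsch}. For $k\ge2$ the only earlier proof
known to us is that of \cite{GN-Quasi}, whose arXiv version we follow
here. It proceeds by induction on $k$ and distinguishes four cases. The
hardest one uses the Zalcman--Pang rescaling lemma, nested inductions on
differential polynomials, the invertibility of a truncated Pascal matrix
and Gu's normality criterion.

We keep the outline of that proof. One applies Montel's theorem to
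$1/f_n^{(k)}$ and $f_n/f_n^{(k)}$, as was done for $k=1$ in \cite{LNP}.
The only difficult case is $f_n/f_n^{(k)}\convl0$. There one shows that
the intermediate quotients $f_n^{(j)}/f_n^{(k)}$ tend to $0$ too, and then
studies $f_n\cdot(1/f_n^{(k)})^{(k)}$. All of this plan is due to Grahl
and Nevo. The simplification comes from two observations.
\begin{itemize}
\item Any three consecutive quotients satisfy a quadratic identity which,
  together with Cauchy's estimate, passes smallness from each quotient to
  the next (Lemma~\ref{intermediate}). This removes the rescaling, the
  differential polynomials and the induction on $k$.
\item The formula for repeated integration by parts
  (Lemma~\ref{lagrange}) then gives
  $f_n\cdot(1/f_n^{(k)})^{(k)}\convl(-1)^k$. Solving this relation for
  $1/f_n$ proves convergence directly, so neither the Pascal matrix nor
  Gu's criterion is needed.
\end{itemize}

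\section{Two lemmas}

The first lemma is in the spirit of the Landau--Kolmogorov inequalities
for intermediate derivatives. The weighted suprema in its proof are the
interior norms familiar from elliptic equations \cite[Chapters 4 and
6]{GT}. The identity \eqref{quadratic} is a variant of the computation
in differential algebra showing that a radical differential ideal
containing $ab$ also contains $a'b$; see \cite[Chapter~I]{Kaplansky}.

\begin{lem}\label{intermediate}
Let $k\ge1$, and let $f_n$ be meromorphic functions in $D$ such that
$f_n^{(k)}$ has no zeros. Then the quotients
$$h_{n,j}:=\frac{f_n^{(j)}}{f_n^{(k)}}\qquad(j=0,\dots,k)$$
are holomorphic in $D$. If $h_{n,0}\convl0$ on $D$, then
$h_{n,j}\convl0$ on $D$ for all $j\le k-1$.
\end{lem}

\begin{proof}
We omit the index $n$. The quotients are holomorphic because $f^{(k)}$ has
no zeros and, at a pole of $f$, the order of the pole of $f^{(j)}$
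increases with $j$.

Let $1\le j\le k-1$. With $L:=f^{(k+1)}/f^{(k)}$ we have
$h_{j-1}'=h_j-Lh_{j-1}$ and $h_j'=h_{j+1}-Lh_j$. Eliminating $L$ gives
\begin{equation}\label{quadratic}
h_j^2=h_{j-1}h_{j+1}+h_{j-1}'h_j-h_{j-1}h_j'.
\end{equation}

Fix a disk $\Delta=\Delta(z_0,r)$ whose closure lies in $D$, and put
$$\delta(z):=r-|z-z_0|,\qquad
m_i:=\sup_{\Delta}\,\delta^{\,i}|h_i|\quad(0\le i\le k),\qquad
M:=\max\{m_0,\dots,m_k\}.$$
These numbers are finite, and $M\ge m_k=r^k$ since $h_k\equiv1$. For
$z\in\Delta$, we have $\delta\ge\delta(z)/2$ on the circle of radius
$\delta(z)/2$ about $z$. Cauchy's estimate on this circle yields
$$\delta(z)^{i+1}|h_i'(z)|\le 2^{i+1}m_i .$$
Multiplying \eqref{quadratic} by $\delta^{2j}$ and taking suprema, we
therefore get
$$m_j^2\le m_{j-1}\bigl(m_{j+1}+2^jm_j+2^{j+1}m_j\bigr)
\le 2^{k+1}M\,m_{j-1},$$
that is,
\begin{equation}\label{chain}
\Bigl(\frac{m_j}{M}\Bigr)^2\le 2^{k+1}\,\frac{m_{j-1}}{M}
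\qquad(j=1,\dots,k-1).
\end{equation}

Now let $n\to\infty$. By assumption $m_0/M\le m_0/r^k\to0$, so
\eqref{chain} shows successively that $m_j/M\to0$ for every $j\le k-1$.
For large $n$ the maximum defining $M$ must then be attained at the index
$k$, that is, $M=r^k$. Hence $m_j\to0$ for $j\le k-1$, and so
$h_j\to0$ uniformly on $\Delta(z_0,r/2)$. As $z_0\in D$ was arbitrary,
the lemma follows.
\end{proof}

The second lemma is a classical form of repeated integration by parts.

\begin{lem}\label{lagrange}
If $f$ and $u$ are meromorphic in $D$ and $k\ge1$, then
$$f\,u^{(k)}=\sum_{j=0}^k(-1)^j\binom kj\bigl(f^{(j)}u\bigr)^{(k-j)}.$$
\end{lem}

\begin{proof}
Away from the poles, apply the binomial expansion of
$\partial_w^k=\bigl((\partial_z+\partial_w)-\partial_z\bigr)^k$ to
$f(z)u(w)$ and set $w=z$. By the chain rule, $\partial_z+\partial_w$
becomes differentiation along the diagonal $w=z$.
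\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\{f_n\}_n$ be a sequence in $\fa_k$. By \eqref{hyp}, $f_n^{(k)}$ has
no zeros, and the holomorphic functions
$$u_n:=\frac1{f_n^{(k)}}\qquad\mbox{and}\qquad
h_{n,0}=\frac{f_n}{f_n^{(k)}}$$
are bounded in modulus by $1/C$. By Montel's theorem we may pass to a
subsequence along which $u_n\convl u$ and $h_{n,0}\convl h$, with $u$ and
$h$ holomorphic in $D$. Since $w\mapsto1/w$ is an isometry of the sphere,
it suffices to show that $1/f_n$ converges locally uniformly outside a set
without accumulation points in $D$.

\medskip
{\bf Case 1:} $h\not\equiv0$. Then $Z_h$ has no accumulation point in $D$,
and
$$\frac1{f_n}=\frac{u_n}{h_{n,0}}\convl\frac uh
\qquad\mbox{on } D\setminus Z_h.$$

{\bf Case 2:} $h\equiv0$. By Lemma \ref{intermediate}, the holomorphic
functions $h_{n,j}=f_n^{(j)}u_n$ with $j\le k-1$ tend to $0$ locally
uniformly in $D$. By Weierstrass' theorem so do their derivatives. Since
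$f_n^{(k)}u_n\equiv1$, Lemma \ref{lagrange} gives
$$f_nu_n^{(k)}=(-1)^k+\sum_{j=0}^{k-1}(-1)^j\binom kj h_{n,j}^{(k-j)}
\convl(-1)^k\qquad\mbox{on } D.$$
Weierstrass' theorem also gives $u_n^{(k)}\convl u^{(k)}$, and therefore
$$\frac1{f_n}=\frac{u_n^{(k)}}{f_nu_n^{(k)}}\convl(-1)^ku^{(k)}
\qquad\mbox{on all of } D.$$

In both cases the subsequence converges as required, so $\fa_k$ is
quasi-normal. \qed

\begin{thebibliography}{99}

\bibitem{CNP} Q.~Chen, S.~Nevo and X.-C.~Pang, A general differential
inequality of the $k$th derivative that leads to normality,
\emph{Ann. Acad. Sci. Fenn. Math.} \textbf{38} (2013), 691--695.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GMN} J.~Grahl, T.~Manket and S.~Nevo, Differential inequalities
and a Marty-type criterion for quasi-normality,
\emph{J. Aust. Math. Soc.} \textbf{105} (2018), 34--45.

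\bibitem{GN-Spherical} J.~Grahl and S.~Nevo, Spherical derivatives and
normal families, \emph{J. Anal. Math.} \textbf{117} (2012), 119--128.

\bibitem{GN-Quasi} J.~Grahl and S.~Nevo, Quasi-normality induced by
differential inequalities, \emph{Bull. Lond. Math. Soc.} \textbf{50}
(2018), 73--84; arXiv:1608.04947.

\bibitem{Graetsch} M.~Gr\"atsch, Lifts of logarithmic derivatives,
\emph{Math. Scand.}, doi:10.7146/math.scand.a-158582; arXiv:2410.04839.

\bibitem{Kaplansky} I.~Kaplansky, \emph{An Introduction to Differential
Algebra}, Hermann, Paris, 1957.

\bibitem{LNP} X.~J.~Liu, S.~Nevo and X.-C.~Pang, Differential
inequalities, normality and quasi-normality,
\emph{Acta Math. Sin. (Engl. Ser.)} \textbf{30} (2014), 277--282.

\bibitem{Steinmetz} N.~Steinmetz, Normal families and linear differential
equations, arXiv:1102.3104.

\end{thebibliography}

\end{document}
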